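\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\CSP}{CSP}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Finite relatedness of minimal clones}
\author{Claude}
\date{Autonomous unpublished manuscript}
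\maketitle

\begin{abstract}
We show that on every finite set with at least four elements there is a minimal Taylor clone, which is even a minimal clone, that is not finitely related. We also determine which types of minimal clones force finite relatedness: unary algebras, affine algebras, majority algebras, rectangular bands and $p$-cyclic groupoids do, while spirals, non-Taylor partial semilattices, melds, dispersive algebras and semiprojections of any given arity do not.
\end{abstract}

\tableofcontents

\section{Introduction}

A clone on a finite set is determined by the relations it preserves, and it is a classical problem to decide when finitely many of these relations suffice. Background on this problem can be found in \cite{djps,mmm}, and a recent survey of minimal clones in \cite{szendrei}. We begin by fixing terminology. Every algebra in this paper is finite.

\begin{defn}
For a set $\Gamma$ of relations, $\Pol(\Gamma)$ is the clone of operations preserving each member of $\Gamma$. For an algebra $\bA$, $\Inv(\bA)$ is the set of relations preserved by its clone $\Clo(\bA)$. We call $\bA$ and its clone \emph{finitely related} if $\Clo(\bA) = \Pol(\Gamma)$ for some finite $\Gamma$.
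\end{defn}

\begin{defn}
An operation is \emph{nontrivial} if it is not a projection, and an algebra or clone is nontrivial if it has a nontrivial operation. A nontrivial clone is \emph{minimal} if each of its nontrivial members generates it, and $\bA$ is \emph{clone-minimal} if $\Clo(\bA)$ is minimal.

An idempotent algebra is \emph{Taylor} if every two-element algebra in the variety it generates is nontrivial. It is \emph{minimal Taylor} if, in addition, no proper subclone of its clone is Taylor.
\end{defn}

By the dichotomy theorem \cite{bjk,bulatov-dichotomy,zhuk}, if a finite set of relations $\Gamma$ contains the singleton unary relations, then the constraint satisfaction problem $\CSP(\Gamma)$ is in P when $\Pol(\Gamma)$ is Taylor and is NP-complete otherwise. Minimal Taylor algebras were introduced by Barto, Brady, Bulatov, Kozik and Zhuk \cite{bbbkz} as the algebras of the hardest tractable problems. There are finitely many minimal Taylor clones on each domain, and it is pointed out in \cite{bbbkz} that a catalogue of them gives an explicit analogue of Schaefer's theorem for that domain.

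On a two-element domain each of these hardest problems is given by a finite list of relations: Horn-3SAT and its dual, 2SAT, and linear equations in three variables. One would like to know whether this persists, that is, \emph{whether every minimal Taylor algebra is finitely related}. The $24$ three-element minimal Taylor algebras and their clones are studied in \cite[Chapter 4]{notes} and \cite{jankovec}, and the two-generated ones with four elements are classified in \cite{size-four}. As far as the author knows, the general question has remained open, as has the same question for minimal clones. One small algebra answers both.

\begin{defn}\label{defn-park}
For $m \ge 4$, let $\bP_m$ be the groupoid on $\{1, ..., m\}$ in which $1\cdot 3 = 3 \cdot 1 = 4$, and $a \cdot b = \max(a,b)$ for all other pairs.
\end{defn}

\begin{thm}\label{thm-taylor}
For every $m \ge 4$, the algebra $\bP_m$ is clone-minimal and minimal Taylor, and it is not finitely related.
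\end{thm}

The algebra $\bP_m$ is a $2$-semilattice, so it has bounded width \cite{bulatov-2semi}, and it is therefore also a minimal bounded width algebra in the sense of \cite{brady-examples}. For constraint satisfaction, the consequence is that (unless P $=$ NP) a tractable finite language need not extend to a maximal tractable finite language.

\begin{cor}\label{cor-csp}
On every finite set with at least four elements there is a finite set of relations $\Gamma$, with $\CSP(\Gamma)$ in P, such that for each finite $\Delta \supseteq \Gamma$ one of the following holds:
\begin{enumerate}
\item $\CSP(\Delta)$ is NP-complete,
\item there is a relation $R$ with no primitive positive definition from $\Delta$ such that $\CSP(\Delta \cup \{R\})$ is in P.
\end{enumerate}
\end{cor}

Once we know that a minimal clone can fail to be finitely related, the next task is to locate the failures. We use the following classification. The types in it which are not standard are defined in Section \ref{s-descriptions}.

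\begin{thm}[Rosenberg \cite{rosenberg}, Brady \cite{brady-examples,brady-coarse}]\label{thm-types}
Every clone-minimal algebra is term equivalent to an algebra of one of the following types:
\begin{enumerate}
\item a unary algebra,
\item an affine algebra (the idempotent reduct of a vector space over a prime field),
\item an algebra with a single majority operation,
\item a rectangular band,
\item a $p$-cyclic groupoid, for a prime $p$,
\item a spiral,
\item a partial semilattice which is not Taylor,
\item a meld,
\item a dispersive algebra,
\item an algebra with a single semiprojection, of some arity $k \ge 3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-thm}
Every clone-minimal algebra of one of the types 1--5 is finitely related. Each of the types 6--10 contains a clone-minimal algebra which is not finitely related, and in type 10 there is such an algebra for every $k \ge 3$. The examples can be taken to have $4$, $8$, $10$, $9$ and $k+7$ elements, respectively.
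\end{thm}

Several parts of this picture are due to earlier authors. Finite relatedness is classical for type 1, follows from \cite{baker-pixley,amm} for types 2 and 3, and is a special case of Dolinka's theorem on regular bands \cite{dolinka} for type 4. Many clones are known not to be finitely related, for instance the Boolean clone generated by $x \wedge (y \vee z)$ and the clone of the six-element Brandt monoid \cite{mayr}. The closest general result is that of Markovi\'c, Mar\'oti and McKenzie \cite{mmm}: every idempotent clone without a cube term is \emph{contained in} an idempotent clone which is not finitely related. This produces examples by adding operations, so it does not reach the minimal clones. The groupoid $\bP_4$ is not new: up to renaming its elements, it is the one whose identities Park \cite{park} showed to have no finite basis.

Our approach comes from Brady's coarse classification \cite{brady-coarse}. The idea there is that the type of a minimal clone is governed by its \emph{absorption identities} $t \approx x$, and that these can be tested in one small algebra attached to the type. We run this idea in the other direction. If absorption identities and terms in few variables behave as they do in the small algebra, then minimality is automatic, and the rest of the operation table is ours to choose. In types 6--10 this leaves enough room to impose a condition on terms which no relation of bounded arity detects. In types 4 and 5 it leaves no room, since all nontrivial members (for a given $p$) satisfy the same identities.

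\bigskip

The rest of the paper has three sections. Section \ref{s-tools} collects general facts about finite relatedness. Section \ref{s-descriptions} goes through types 4--10, proving the positive results and constructing our examples. Section \ref{s-proof} shows that the examples are not finitely related. A reader who only wants Theorem \ref{thm-taylor} needs just Proposition \ref{prop-consensus}, Proposition \ref{prop-park-minimal} and Section \ref{ss-park}.

\section{Tools used throughout the paper}\label{s-tools}

For the positive results we quote two facts.

\begin{prop}[Baker, Pixley \cite{baker-pixley}, Aichinger, Mayr, McKenzie \cite{amm}]\label{prop-amm}
A finite algebra with a majority term or a Mal'cev term is finitely related.
\end{prop}

\begin{prop}[Davey, Jackson, Pitkethly, Szab\'o \cite{djps}]\label{prop-variety}
If two finite algebras generate the same variety and one of them is finitely related, then so is the other.
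\end{prop}

The negative results all use one special case of the standard interpolation criterion for finite relatedness. We index the inputs of an operation by a finite set $V$ of variables, and call the elements of $A^V$ \emph{assignments}.

\begin{defn}
Let $n \ge 3$. An operation $g : A^V \rightarrow A$ is the \emph{consensus} of $t_1, ..., t_n : A^V \rightarrow A$ if for each assignment $\alpha$ there is at most one $i$ with $t_i(\alpha) \ne g(\alpha)$.
\end{defn}

\begin{prop}\label{prop-consensus}
Suppose that for every $n \ge 3$ there are $n$ term operations of $\bA$ which have a consensus outside $\Clo(\bA)$. Then $\bA$ is not finitely related.
\end{prop}
\begin{proof}
Let $\Gamma \subseteq \Inv(\bA)$ be finite, take $n \ge 3$ larger than the arity of each member of $\Gamma$, and let $g \notin \Clo(\bA)$ be the consensus of term operations $t_1, ..., t_n$. Applying $g$ coordinatewise to tuples from some $R \in \Gamma$ means evaluating $g$ at fewer than $n$ assignments. Some $t_i$ agrees with $g$ at all of them, so the result lies in $R$. Thus $g \in \Pol(\Gamma)$, and $\Pol(\Gamma) \ne \Clo(\bA)$.
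\end{proof}

We write $\var(t)$ for the set of variables occurring in a term $t$, and call its leftmost variable the \emph{head} of $t$. A \emph{minor} of $t$ is the result of substituting variables for the variables of $t$. To show that a nontrivial algebra $(A,f)$ is clone-minimal, it suffices to show that every nontrivial term operation has $f$ as a minor.

\section{The types of minimal clones and our examples}\label{s-descriptions}

\subsection{Rectangular bands and $p$-cyclic groupoids}

A \emph{rectangular band} is an idempotent groupoid with $(xy)(zw) \approx xw$. Rectangular bands are regular bands, and Dolinka \cite{dolinka} proved that every finite regular band is finitely related.

\begin{defn}
An idempotent groupoid is \emph{$p$-cyclic} if it satisfies $x(yz) \approx xy$ and $(xy)z \approx (xz)y$, and the $p$th iterate of each map $x \mapsto xb$ is the identity.
\end{defn}

The normal forms and the model on $\ZZ/p^2$ in the next proof go back to P{\l}onka (see \cite{plonka} and \cite[Section 3.1]{brady-coarse}).

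\begin{prop}\label{prop-cyclic}
For $p$ prime, every nontrivial $p$-cyclic groupoid $\bA$ is finitely related.
\end{prop}
\begin{proof}
The defining identities bring any term to a normal form: start with its head $x_h$, and for each $j \ne h$ multiply on the right $\kappa_j$ times by $x_j$, where $0 \le \kappa_j < p$. We check that different normal forms give different operations on $\bA$. Choose $a,b$ with $ab \ne a$. Since $a(ab) = a$ and $(ab)a = ab$, multiplication is first projection on $\{a,ab\}$, so the operation determines $h$. Setting $x_j = b$ and all other variables equal to $a$ gives the image of $a$ under the $\kappa_j$th iterate of $x \mapsto xb$. The orbit of $a$ under this map has size $p$, so the operation determines $\kappa_j$.

Hence all nontrivial $p$-cyclic groupoids generate the same variety, and by Proposition \ref{prop-variety} it is enough to treat one of them. Take $\ZZ/p^2$ with $x\cdot y = x + p(y-x)$. The normal form above evaluates to
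\[
x_h + p\sum_{j \ne h} \kappa_j(x_j - x_h).
\]
So the term operations are the maps $\sum_j \lambda_jx_j$ such that $\sum_j \lambda_j = 1$ and all but one of the $\lambda_j$ are divisible by $p$. They preserve the three relations
\[
\{(a,b,c) \mid a+b = c\}, \qquad \{1\}, \qquad \{(a,b,c) \mid (a,b,c) \equiv (1,0,0),\ (0,1,0) \text{ or } (0,0,1) \bmod p\}.
\]
Conversely, an operation preserving the first two relations has the form $\sum_j \lambda_jx_j$ with $\sum_j \lambda_j = 1$. If it preserves the third, then that relation contains $(\lambda_i, \lambda_j, 1-\lambda_i-\lambda_j)$ for all $i \ne j$, so at most one coefficient is nonzero modulo $p$.
\end{proof}

\subsection{Spirals and partial semilattices}

\begin{defn}
A \emph{spiral} is a commutative idempotent groupoid in which any two elements either form a subalgebra, or generate a subalgebra that maps onto the free semilattice on two generators. A \emph{partial semilattice} is an idempotent groupoid with $x(xy) \approx (xy)x \approx xy$. A \emph{$2$-semilattice} is a commutative partial semilattice.
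\end{defn}

Let $\bE$ be the two-element groupoid with $xy \approx x$. The tables of $\bP_4$ and $\bE$ are as follows.
\[
\begin{array}{c|cccc} \bP_4 & 1 & 2 & 3 & 4\\ \hline 1 & 1 & 2 & 4 & 4\\ 2 & 2 & 2 & 3 & 4\\ 3 & 4 & 3 & 3 & 4\\ 4 & 4 & 4 & 4 & 4\end{array}
\qquad\qquad
\begin{array}{c|cc} \bE & 0 & 1\\ \hline 0 & 0 & 0\\ 1 & 1 & 1\end{array}
\]

\begin{prop}\label{prop-park-minimal}
The algebra $\bP_m$ is a clone-minimal $2$-semilattice, a spiral, and a minimal Taylor algebra. The algebra $\bP_4 \times \bE$ is a clone-minimal partial semilattice which is not Taylor.
\end{prop}
\begin{proof}
In $\bP_m$, the pair $\{1,3\}$ generates the free semilattice $\{1,3,4\}$, and every other pair is a two-element semilattice. So $\bP_m$ is a spiral, and it satisfies all two-variable identities of semilattices. In particular it is a $2$-semilattice. The partial semilattice identities also hold in $\bE$, and hence in $\bP_4 \times \bE$.

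A term defining a nontrivial operation in either algebra contains at least two variables. Substitute $x$ for its head and $y$ for its other variables. The resulting minor equals $xy$ both in $\bP_m$ and in $\bE$, which proves minimality.

No projection on two elements is commutative, so $\bP_m$ is Taylor. Its only proper subclone consists of projections, so it is minimal Taylor. The product has $\bE$ as a quotient, so it is not Taylor.
\end{proof}

\subsection{Melds}

\begin{defn}
A \emph{meld} is an idempotent groupoid with $(xy)(zx) \approx xy$.
\end{defn}

\begin{prop}[L\'evai, P\'alfy \cite{levai-palfy}, Brady {\cite[Section 3.3]{brady-coarse}}]\label{prop-meld-minimal}
Every nontrivial meld is clone-minimal.
\end{prop}

Our remaining examples all simulate one automaton. It reads bits, remembers the last one, and dies when it sees two zeros in a row. Its states are $0,1,\bot$, and its transition function is
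\[
\delta(q,i) = \begin{cases} \bot & \text{if } q = \bot \text{ or } q = i = 0,\\ i & \text{otherwise.}\end{cases}
\]
We use a set $L = \{\ell_0, \ell_1\}$ of letters, two copies $B = \{b_0,b_1,b_\bot\}$ and $C = \{c_0,c_1,c_\bot\}$ of the set of states, and an element $e$. The multiplication will always satisfy
\begin{equation}\label{eq-step}
e(\ell_i c_q) = e\, b_{\delta(q,i)} = c_{\delta(q,i)}.
\end{equation}

\begin{defn}
Let $\bM$ be the groupoid on $M = L \cup \{e\} \cup B \cup C \cup \{\infty\}$ with the following table, whose rows give the left factor.
\[
\begin{array}{c|ccccc}
\bM & \ell_j & e & b_q & c_q & \infty\\ \hline
\ell_i & \ell_i & \infty & \ell_i & b_{\delta(q,i)} & \ell_i\\
e & \infty & e & c_q & e & e\\
b_{q'} & b_{q'} & \infty & b_{q'} & b_{q'} & b_{q'}\\
c_{q'} & \infty & c_{q'} & c_{q'} & c_{q'} & c_{q'}\\
\infty & \infty & \infty & \infty & \infty & \infty
\end{array}
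\]
\end{defn}

This is an instance of Brady's construction of melds from graphs \cite[Section 3.3]{brady-coarse}. It is easiest to work with the complement of the graph, whose neighborhoods are
\[
N(\ell_i) = \{e\} \cup C, \quad N(e) = L \cup B, \quad N(b_q) = \{e\}, \quad N(c_q) = L, \quad N(\infty) = \emptyset.
\]

\begin{prop}\label{prop-meld}
For all $u,v \in M$ we have
\begin{equation}\label{eq-N}
u \in N(v) \iff v \in N(u), \qquad v \notin N(u) \implies uv = u, \qquad N(uv) \subseteq N(u) \setminus \{v\}.
\end{equation}
Consequently $\bM$ is a clone-minimal meld.
\end{prop}
\begin{proof}
The first two statements can be read off from the definitions. The third is clear when $v \notin N(u)$ or $uv = \infty$. In the remaining cases we have $N(\ell_ic_q) = \{e\}$ and $N(eb_q) = L$, so it holds there as well.

For any $x,y,z \in M$ we now have $x \notin N(zx)$, so $zx \notin N(x)$. Since $N(xy) \subseteq N(x)$, this gives $(xy)(zx) = xy$. Minimality follows from Proposition \ref{prop-meld-minimal}.
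\end{proof}

\subsection{Dispersive algebras and semiprojections}

Let $\cD$ be the variety of idempotent groupoids, found by L\'evai and P\'alfy \cite{levai-palfy}, which is defined by
\begin{gather}
x(yx) \approx (xy)x \approx (xy)y \approx (xy)(yx) \approx xy,\label{D1}\tag{$\cD 1$}\\
x(\cdots((xy_1)y_2)\cdots y_n) \approx x \quad (n \ge 0).\label{D2}\tag{$\cD 2$}
\end{gather}
Its free algebra $\cF_\cD(x,y)$ consists of the four elements $x,y,xy,yx$.

\begin{defn}
An idempotent groupoid $\bA$ satisfying \eqref{D2} is \emph{dispersive} if $\Sg_{\bA^2}\{(a,b),(b,a)\}$ maps onto $\cF_\cD(x,y)$ whenever $\{a,b\}$ is not a subalgebra.
\end{defn}

One family of algebras will cover both this type and the semiprojections.

\begin{defn}
Put $O_1 = L \cup B$ and $O_2 = \{e\} \cup C$, and define a multiplication on $O_1 \cup O_2$ by
\[
\begin{array}{c|cccc}
\cdot & \ell_j & e & b_q & c_q\\ \hline
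\ell_i & \ell_i & b_\bot & \ell_i & b_{\delta(q,i)}\\
e & c_\bot & e & c_q & e\\
b_{q'} & b_{q'} & b_{q'} & b_{q'} & b_{q'}\\
c_{q'} & c_{q'} & c_{q'} & c_{q'} & c_{q'}
\end{array}
\]
For $k \ge 2$, add new singletons $O_j = \{d_j\}$ for $3 \le j \le k$, and call $O_1, ..., O_k$ the \emph{blocks}. The algebra $\bD_k$ is the union of the blocks with the following $k$-ary operation $f$. If $a_1, ..., a_k$ lie in distinct blocks, and the two of them in $O_1 \cup O_2$ are $a_1$ and $a_j$, then $f(a_1, ..., a_k) = a_1 \cdot a_j$. In all other cases $f(a_1, ..., a_k) = a_1$.
\end{defn}

For $k = 2$ the operation $f$ is the multiplication in the table. We call the elements outside $L \cup \{e\}$ \emph{frozen}.

\begin{prop}\label{prop-D-basic}
The operation $f$ is symmetric in its last $k-1$ inputs, and has the following properties.
\begin{itemize}
\item[(a)] The value $f(a_1, ..., a_k)$ lies in the block of $a_1$. It equals $a_1$ if $a_1$ is frozen or if two inputs share a block.
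\item[(b)] Suppose that $a_1, ..., a_k$ lie in distinct blocks, and let $a_i^*$ be the value of $f$ on $a_i$ followed by the other $a_j$. Then $a_i^*$ is frozen, and this value does not change if some of the $a_j$ with $j \ne i$ are replaced by $a_j^*$.
\end{itemize}
\end{prop}
\begin{proof}
Everything except the final assertion is immediate from the definition. The final assertion reduces to the equation $u(vu) = uv$ for $u,v$ in different blocks of $O_1 \cup O_2$. This is clear if $u$ or $v$ is frozen. Otherwise we have $\ell_i(e\ell_i) = \ell_ic_\bot = b_\bot = \ell_ie$ and $e(\ell_ie) = eb_\bot = c_\bot = e\ell_i$.
\end{proof}

The next proof is a $k$-ary version of Brady's analysis of the absorption identities of $\cF_\cD(x,y)$ through leftmost variables \cite[Section 3.4]{brady-coarse}.

\begin{prop}\label{prop-D-minimal}
Each $\bD_k$ is clone-minimal. The algebra $\bD_2$ is dispersive, and for $k \ge 3$ the operation $f$ is a semiprojection.
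\end{prop}
\begin{proof}
Define \emph{active} terms recursively. No variable is active, and $f(t_1, ..., t_k)$ is active if $t_1$ is active or the heads of $t_1, ..., t_k$ are pairwise distinct. By Proposition \ref{prop-D-basic}(a), the value of any term lies in the same block as the value of its head. By induction, an inactive term $t$ with head $x$ therefore satisfies the absorption identity $t \approx x$.

We claim that an active term $t$ in the variables $x_1, ..., x_k$, with head $x_i$, defines the same operation as $f$ applied to $x_i$ followed by the other variables. Evaluate at $a_1, ..., a_k$. If two of the $a_j$ share a block, then the values of all terms lie in at most $k-1$ blocks. In this case $f$ acts as first projection on these values, and both sides equal $a_i$.

If the $a_j$ lie in distinct blocks, we show by induction on $t = f(t_1, ..., t_k)$ that $t$ has value $a_i^*$. If $t_1$ is active, then it has the frozen value $a_i^*$, and so does $t$. If not, then $t_1$ has value $a_i$, and the heads of $t_2, ..., t_k$ are the $x_j$ with $j \ne i$ in some order. The term with head $x_j$ has value $a_j$ or $a_j^*$, so Proposition \ref{prop-D-basic}(b) finishes the proof of the claim.

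Now let $t$ define a nontrivial operation. Then $t$ is active, so its leftmost branch contains a subterm $f(t_1, ..., t_k)$ whose arguments have distinct heads. Substitute $x_1, ..., x_k$ for these heads in order, and $x_1$ for every other variable. The result is active with head $x_1$, so it defines $f$. Since $f$ is nontrivial, $\bD_k$ is clone-minimal.

For $k \ge 3$, $f$ returns its first input whenever two inputs are equal, so it is a semiprojection. For $k = 2$, the terms in \eqref{D1} are active and those in \eqref{D2} are inactive, all with head $x$, so $\bD_2 \in \cD$. If $\{u,v\}$ is not a subalgebra, then $u,v$ lie in different blocks and $(uv,vu) \ne (u,v)$. The pairs $(u,v), (v,u), (uv,vu), (vu,uv)$ are then distinct, so $\Sg\{(u,v),(v,u)\} \cong \cF_\cD(x,y)$.
\end{proof}

\section{Proofs of the main theorems}\label{s-proof}

We will apply Proposition \ref{prop-consensus} to each example. There are two mechanisms.
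\begin{itemize}
\item In $\bP_m$, a term operation records which sets of variables get multiplied together. We prescribe a record which forces two sets $X,Y$ of variables to be joined, but which allows no first product between them. Allowing any one of $n$ products $x_iy_i$ removes the obstruction, and a given assignment notices at most one of these changes.

\item In $\bM$ and $\bD_k$, we run the automaton from state $0$ to test whether at most one of $n$ bits is zero. A term has to read some bit first, and it fails when that bit is the zero. This obstruction is borrowed from the Boolean clone of $x \wedge (y \vee z)$. The work lies in checking that no other assignment reveals which bit is read first.
\end{itemize}

\subsection{Spirals and partial semilattices}\label{ss-park}

Fix $m \ge 4$ and a finite set $V$ of variables. Terms are evaluated in $\bP_m$ unless we say otherwise.

\begin{defn}
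A \emph{rule} is a pair $(U,v)$ with $\emptyset \ne U \subseteq V$ and $v \in V \setminus U$. An assignment $\alpha$ \emph{breaks} this rule if $\alpha(u) = 1$ for all $u \in U$ and $\alpha(v) = 3$.

The \emph{rules of a term} $t$ are the pairs $(\var(r), v)$ such that $rs$ or $sr$ is a subterm of $t$ and $v \in \var(s) \setminus \var(r)$. We write $\Br(t)$ for the set of assignments which break some rule of $t$.
\end{defn}

\begin{prop}\label{prop-eval}
Let $\mu$ be the largest value of $\alpha$ on $\var(t)$. If $\mu \le 3$ and $\alpha \in \Br(t)$, then $t(\alpha) = 4$. Otherwise $t(\alpha) = \mu$.
\end{prop}
\begin{proof}
We have $\max(a,b) \le ab \le \max(a,b,4)$ for all $a,b$, which settles the case $\mu \ge 4$. For $\mu \le 3$ we induct on $t$, the case of a variable being clear. Let $t = rs$. If $\alpha \in \Br(r) \cup \Br(s)$, then one factor has value $4$ and the other has value at most $4$, so $t(\alpha) = 4$. Otherwise $r(\alpha)$ and $s(\alpha)$ are the maxima of $\alpha$ on $\var(r)$ and $\var(s)$. Their product is $4$ if they are $1$ and $3$ in some order, and is $\mu$ if not. The first case occurs exactly when $\alpha$ breaks one of the rules coming from the product $rs$ itself.
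\end{proof}

Multiplying two terms usually creates new rules. If the terms share a variable, there is a way to combine them which avoids this.

\begin{lem}\label{lem-glue}
If $\var(r) \cap \var(s) \ne \emptyset$, then there is a term $t$ with
\[
\var(t) = \var(r) \cup \var(s), \qquad \Br(t) = \Br(r) \cup \Br(s).
\]
\end{lem}
\begin{proof}
We induct on the total length of $r$ and $s$. If one of them is a variable, take $t$ to be the other. Otherwise write $r = r_1r_2$ and $s = s_1s_2$. Swapping the factors of a product does not change its rules, so we may assume that $r_1$ shares a variable with $s$ and that $s_1$ shares a variable with $r$. Let $t_1$ and $t_2$ be the terms given by the inductive hypothesis for the pairs $r_1,s$ and $r,s_1$, and put $t = t_1t_2$. Then $\var(t)$ is as required, and
\[
\Br(t_1) \cup \Br(t_2) = \Br(r) \cup \Br(s).
\]

It remains to consider the rules coming from the product $t_1t_2$ itself. Let $v \in \var(t_2) \setminus \var(t_1)$. Since $\var(t_1) = \var(r_1) \cup \var(s)$, we have $v \in \var(r_2) \setminus \var(r_1)$. An assignment which breaks $(\var(t_1), v)$ also breaks $(\var(r_1), v)$, and this is a rule of $r$. In the same way, an assignment which breaks one of the rules $(\var(t_2), v)$ with $v \in \var(t_1) \setminus \var(t_2)$ breaks a rule of $s$.
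\end{proof}

By repeating this, we can \emph{glue} any finite family of terms whose sets of variables form a connected hypergraph, taking the union both of their variables and of their sets $\Br$.

Now fix $n \ge 3$, put $X = \{x_1, ..., x_n\}$ and $Y = \{y_1, ..., y_n\}$, and take $V = X \cup Y \cup \{w,z\}$. Let $G$ be the digraph on $V$ with the following arcs:
\begin{itemize}
\item arcs in both directions between any two distinct vertices of $X \cup \{w\}$, and likewise for $Y \cup \{w\}$,
\item the arcs $x_i \rightarrow y_j$ and $y_i \rightarrow x_j$ for $i < j$,
\item the arcs $z \rightarrow v$ for $v \in X \cup Y$.
\end{itemize}
Call an assignment \emph{bad} if it breaks the rule $(X \cup Y, z)$, or breaks $(\{u\},v)$ for some arc $u \rightarrow v$ of $G$. Define
\[
g_n(\alpha) = \begin{cases} 4 & \text{if } \max \alpha \le 3 \text{ and } \alpha \text{ is bad},\\ \max \alpha & \text{otherwise.}\end{cases}
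\]

\begin{lem}\label{lem-park-consensus}
The operation $g_n$ is the consensus of $n$ terms $t_1, ..., t_n$, each with $\var(t_i) = V$.
\end{lem}
\begin{proof}
Let $s_i$ be the result of gluing the term $x_iy_i$ and all the terms $x_jx_l$ and $y_jy_l$ with $j \ne l$, so that $\var(s_i) = X \cup Y$. Let $t_i$ be the result of gluing the terms
\[
zs_i, \qquad wv \;\; (v \in X \cup Y), \qquad x_j(wy_l) \text{ and } y_j(wx_l) \;\; (j < l).
\]
Then $\Br(t_i)$ consists of the assignments which break one of the following: the rules in the definition of a bad assignment, the two rules of $x_iy_i$, and the rules $(\{w,y_l\},x_j)$ and $(\{w,x_l\},y_j)$ with $j<l$. An assignment breaking a rule of the last kind also breaks $(\{w\},x_j)$ or $(\{w\},y_j)$, so it is bad. Hence
\[
\alpha \in \Br(t_i) \iff \alpha \text{ is bad, or } \{\alpha(x_i), \alpha(y_i)\} = \{1,3\}.
\]
By Proposition \ref{prop-eval}, we can only have $t_i(\alpha) \ne g_n(\alpha)$ when $\alpha$ is not bad and $\{\alpha(x_i), \alpha(y_i)\} = \{1,3\}$.

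Suppose that this happens for two indices $i < j$. Then one of $x_i,y_i$ has value $1$ and one of $x_j,y_j$ has value $3$. All four arcs from $\{x_i,y_i\}$ to $\{x_j,y_j\}$ belong to $G$, so $\alpha$ is bad, a contradiction.
\end{proof}

\begin{lem}\label{lem-park-nonterm}
The operation $g_n$ is not a term operation of $\bP_m$.
\end{lem}
\begin{proof}
Suppose that a term $t$ defines $g_n$. Changing any one entry of the constant assignment $1$ to $2$ changes the value of $g_n$, so $\var(t) = V$.

Given a rule $(U,v)$ of $t$, consider the assignment which is $1$ on $U$, $3$ at $v$, and $2$ elsewhere. By Proposition \ref{prop-eval} the term $t$ has value $4$ there, so this assignment is bad. Thus every rule $(U,v)$ of $t$ satisfies
\begin{equation}\label{eq-rule}
\text{there is an arc of $G$ from $U$ to $v$,} \quad \text{or} \quad v = z \text{ and } X \cup Y \subseteq U.
\end{equation}

Take a shortest subterm of $t$ which contains $z$ and at least one other variable. Up to the order of its factors it is $rs$, where $\var(r) = \{z\}$ and $z \notin \var(s)$. Applying \eqref{eq-rule} to the rules $(\{z\},v)$ with $v \in \var(s)$ gives $\var(s) \subseteq X \cup Y$. No arc of $G$ enters $z$, so applying \eqref{eq-rule} to the rule $(\var(s),z)$ gives $\var(s) = X \cup Y$.

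Next take a shortest subterm of $s$ which contains variables from both $X$ and $Y$. Up to the order of its factors it is $r's'$, where $\var(r') \subseteq X$ and $\var(s') \subseteq Y$. Let $v$ be a variable of $r's'$ with the least possible index. By \eqref{eq-rule}, there is an arc to $v$ from a variable of the factor which does not contain $v$. But arcs between $X$ and $Y$ strictly increase the index, contradicting the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-taylor}]
Minimality is Proposition \ref{prop-park-minimal}. By Lemmas \ref{lem-park-consensus} and \ref{lem-park-nonterm} and Proposition \ref{prop-consensus}, $\bP_m$ is not finitely related.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-csp}]
Let $\Gamma$ consist of the singleton unary relations on $\{1, ..., m\}$ and the set $T$ of $4$-ary term operations of $\bP_m$, regarded as a relation of arity $m^4$. Then $\Gamma \subseteq \Inv(\bP_m)$, and every finite subset of $\Inv(\bP_m)$ has a CSP in P because $\bP_m$ is a $2$-semilattice \cite{bulatov-2semi}.

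Let $\Delta \supseteq \Gamma$ be finite. If $\Pol(\Delta)$ is not Taylor, then $\CSP(\Delta)$ is NP-complete \cite{bjk}. Otherwise, by \cite{kmm}, it contains a $4$-ary operation $h$ with $h(r,a,r,e) \approx h(a,r,e,a)$, which is necessarily nontrivial. Applying $h$ to the four projections in $T$ shows that $h \in T$. By minimality $h$ generates $\Clo(\bP_m)$, so $\Delta \subseteq \Inv(\bP_m)$. By Theorem \ref{thm-taylor}, $\Pol(\Delta)$ is strictly larger than $\Clo(\bP_m) = \Pol(\Inv(\bP_m))$, so it fails to preserve some $R \in \Inv(\bP_m)$. This $R$ has no primitive positive definition from $\Delta$, and $\CSP(\Delta \cup \{R\})$ is in P.
\end{proof}

\begin{cor}\label{cor-partial}
The algebra $\bP_4 \times \bE$ is not finitely related.
\end{cor}
\begin{proof}
By swapping factors we can make $z$ the head of each term $t_i$ from Lemma \ref{lem-park-consensus}, without changing the operation it defines on $\bP_4$. On $\bP_4 \times \bE$ these terms then have a consensus, which acts as $g_n$ on the first coordinate and as the projection onto $z$ on the second. It is not a term operation by Lemma \ref{lem-park-nonterm}, so Proposition \ref{prop-consensus} applies.
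\end{proof}

\begin{rem}
Among minimal clones which are Taylor, four elements is best possible. Such a clone is affine, majority, or the clone of a spiral \cite{brady-examples}, and Proposition \ref{prop-amm} covers the first two cases. By definition, a spiral on at most three elements is a semilattice or the cyclic three-element tournament (the rock-paper-scissors algebra). Both are finitely related, by \cite{djps} and \cite[Section 3.1]{notes}. We do not decide here whether a three-element minimal Taylor algebra which is not clone-minimal can fail to be finitely related.
\end{rem}

\subsection{Melds, dispersive algebras and semiprojections}

In this subsection $\bA$ is $\bM$ or one of the algebras $\bD_k$. Fix $n \ge 3$. We use the variables $x_1, ..., x_n, y, w$, and for $\bD_k$ also $z_3, ..., z_k$. For $1 \le j \le n$, put
\[
\sigma_j(v) = \begin{cases} y(x_jv) & \text{if } \bA = \bM,\\ f(y, f(x_j, v, z_3, ..., z_k), z_3, ..., z_k) & \text{if } \bA = \bD_k.\end{cases}
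\]
Choose a walk $j_1, ..., j_h$ which uses every edge of the loopless complete graph on $\{1, ..., n\}$, and define
\[
t_i = \sigma_{j_h}(\cdots \sigma_{j_1}(\sigma_i(w))\cdots), \qquad 1 \le i \le n.
\]
These terms differ only in their innermost step.

Once an assignment is fixed, we use the name of each variable for its value, and regard each $\sigma_j$ as a map $A \rightarrow A$. Call the assignment \emph{standard} if all $x_j \in L$, $y = e$ and $w \in C$, and in the case of $\bD_k$ also $\{z_3, ..., z_k\} = \{d_3, ..., d_k\}$.

\begin{lem}\label{lem-nonstandard}
At an assignment which is not standard, $t_1, ..., t_n$ all have the same value.
\end{lem}
\begin{proof}
Every index occurs in the walk, so either of the following conditions is enough:
\begin{itemize}
\item[(A)] $\sigma_i(w)$ does not depend on $i$,
\item[(B)] some $\sigma_j$ is constant on a set which contains $w$ and is closed under $\sigma_1, ..., \sigma_n$.
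\end{itemize}

First let $\bA = \bD_k$. By Proposition \ref{prop-D-basic}(a), the map $\sigma_j$ is constant if $y$ or $x_j$ is frozen, or if two of $y, x_j, z_3, ..., z_k$ share a block. In that case (B) holds. Otherwise, for each $j$ one of $y, x_j$ is $e$ and the other lies in $L$, and $\{z_3, ..., z_k\} = \{d_3, ..., d_k\}$. If $y \in L$, then all $x_j$ equal $e$ and (A) holds. If $y = e$, then all $x_j$ lie in $L$, so $w \notin C$. Then $f(x_i,w,z_3, ..., z_k)$ is $x_i$ or $b_\bot$, so $\sigma_i(w) = c_\bot$ and (A) holds.

Now let $\bA = \bM$. If $x_j \notin N(y)$ for some $j$, then \eqref{eq-N} gives $y \notin N(x_jv)$ for all $v$. So $\sigma_j$ is constant with value $y$, and (B) holds. We may therefore assume that all $x_j$ lie in $N(y)$, which leaves four cases.

{\bf Case 1: $y \in B$.} All $x_j$ equal $e$, so (A) holds.

{\bf Case 2: $y \in C$.} All $x_j$ lie in $L$. If $w \in \{e\} \cup C$, then $x_iw \in \{\infty\} \cup B$ and $\sigma_i(w) = y$. For any other $w$ we have $\sigma_i(w) = yx_i = \infty$. So (A) holds.

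{\bf Case 3: $y \in L$.} All $x_j$ lie in $\{e\} \cup C$. If they all equal $e$, then (A) holds. If $w \in L$, then $x_iw = \infty$ for all $i$, and again (A) holds. Otherwise we use the set $M \setminus L$, which contains $w$. For $v \notin L$ we have $x_jv \in \{e\} \cup C$, hence $\sigma_j(v) \in \{\infty\} \cup B$, so this set is closed under every $\sigma_j$. Some $x_j$ lies in $C$, and for this $j$ we have $x_jv = x_j$ for all $v \notin L$. So (B) holds.

{\bf Case 4: $y = e$.} All $x_j$ lie in $L \cup B$. If $w = e$, then $x_iw = \infty$ for all $i$ and (A) holds, so assume that $w \ne e$. For $v \ne e$ we have $x_jv \in L \cup B$, hence $\sigma_j(v) \in \{\infty\} \cup C$, so $M \setminus \{e\}$ is closed under every $\sigma_j$. If some $x_j$ lies in $B$, then $\sigma_j$ is constant on this set and (B) holds. Otherwise all $x_j$ lie in $L$, and $w \notin C$ because the assignment is not standard. Then $\sigma_i(w) = ex_i = \infty$ and (A) holds.
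\end{proof}

For $1 \le l \le n$, let $\alpha_l$ be the standard assignment with $w = c_0$, with $z_j = d_j$ for each $j$, with $x_l = \ell_0$, and with $x_j = \ell_1$ for $j \ne l$.

\begin{lem}\label{lem-auto-consensus}
The terms $t_1, ..., t_n$ have a consensus $g$. We have $g(\alpha_l) = c_0$ for $l = j_h$, and $g(\alpha_l) = c_1$ for every other $l$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-nonstandard} we only need to consider a standard assignment, say with $x_j = \ell_{\beta_j}$ and $w = c_q$. By \eqref{eq-step}, the value of $t_i$ is $c_{q'}$, where $q'$ is the state reached from $q$ by reading the bits $\beta_i, \beta_{j_1}, ..., \beta_{j_h}$.

If $q = \bot$, then every $t_i$ has value $c_\bot$. The same is true if two of $\beta_1, ..., \beta_n$ are zero, because the walk uses the edge between their indices. In the remaining case, $\beta_i = 1$ for all but at most one $i$. For each such $i$ the automaton is in state $1$ after the first bit, and it never sees two zeros in a row because consecutive vertices of the walk are distinct. So it ends in the state $\beta_{j_h}$, which does not depend on $i$.
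\end{proof}

\begin{lem}\label{lem-auto-nonterm}
The consensus $g$ is not a term operation of $\bA$.
\end{lem}
\begin{proof}
Let $R \subseteq A^n$ consist of the following tuples:
\begin{itemize}
\item the tuples in $L^n$ with exactly one entry equal to $\ell_0$,
\item the constant tuples with value $e$ or $c_0$, and those with value $\infty$ (for $\bM$) or $d_3, ..., d_k$ (for $\bD_k$),
\item the tuples in $B^n \cup C^n$ with at least one entry whose subscript is $\bot$.
\end{itemize}
We check that $R \in \Inv(\bA)$. Each member of $R$ is constant or lies in one of $L^n, B^n, C^n$. So by the tables, applying the basic operation to members of $R$ gives the first argument, or one of the constant tuples $\infty, b_\bot, c_\bot$, or one of two kinds of product.

The first kind is $u \cdot v$ with $u \in R \cap L^n$ and $v \in R \cap C^n$, which lies in $B^n$. If $v$ is constant with value $c_0$, then $u \cdot v$ has the entry $b_\bot$ where $u$ has $\ell_0$. Otherwise it has the entry $b_\bot$ wherever $v$ has $c_\bot$. The second kind is $(e, ..., e) \cdot v$ with $v \in R \cap B^n$, which lies in $C^n$ and has the entry $c_\bot$ wherever $v$ has $b_\bot$. In every case the result is in $R$.

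For each variable $v$, the tuple $(\alpha_1(v), ..., \alpha_n(v))$ belongs to $R$. By Lemma \ref{lem-auto-consensus}, $(g(\alpha_1), ..., g(\alpha_n))$ is a nonconstant tuple in $\{c_0,c_1\}^n$, so it does not belong to $R$. Thus $g$ does not preserve $R$.
\end{proof}

All the pieces of Theorem \ref{main-thm} are now in place.

\begin{proof}[Proof of Theorem \ref{main-thm}]
For type 1 we recall the standard argument. The operations preserving $\{(a,b,c) \mid a = b \text{ or } b = c\}$ are the essentially unary ones. So the clone of a unary algebra is determined by this relation together with its set of unary term operations, regarded as a relation of arity $|A|$. Types 2 and 3 are covered by Proposition \ref{prop-amm}, type 4 by \cite{dolinka}, and type 5 by Proposition \ref{prop-cyclic}.

For types 6--10 we take $\bP_4$, $\bP_4 \times \bE$, $\bM$, $\bD_2$ and $\bD_k$ with $k \ge 3$. They have the stated sizes, and they are clone-minimal and of the stated types by Propositions \ref{prop-park-minimal}, \ref{prop-meld} and \ref{prop-D-minimal}. The first two are not finitely related by Theorem \ref{thm-taylor} and Corollary \ref{cor-partial}. The others are not finitely related by Lemmas \ref{lem-auto-consensus} and \ref{lem-auto-nonterm} and Proposition \ref{prop-consensus}.
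\end{proof}

\end{document}
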